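\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Time Dependent Transport and a Sharp Bound on the Conductivity
Contrast in Phase Separated La$_{0.5}$Ca$_{0.5}$MnO$_{3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a magnetic field, the resistivity of La$_{0.5}$Ca$_{0.5}$MnO$_{3}$ can
relax by 60\% while its magnetization relaxes by 0.5\%. We prove an
inequality that limits such amplification. It compares two states of a
random mixture of two ohmic phases, with any geometry and any correlations,
through one angle between the two ensembles. For independent domains it is
the best possible bound. It shows that a resistivity change of order one,
caused by converting a volume fraction $\Delta p$, requires a conductivity
contrast of order $(\Delta p)^{-2}$. We prove the same law for interacting
domains, for nucleation and growth and, up to a logarithm, for the strongly
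disordered random-field Ising model. The inequality also gives a test for
magnetic annealing of the charge order, and the relation $\mu+s\ge2$ between
the conductivity exponents of percolation.
\end{abstract}

\maketitle

The manganite La$_{0.5}$Ca$_{0.5}$MnO$_{3}$ lies at the boundary between a
ferromagnetic (FM) metal and a charge-ordered (CO) insulator. As in several
related compounds, the two phases coexist, and a magnetic field converts one
into the other \cite{review}. Roy, Mitchell and Schiffer \cite{roy} found
that after a field is applied at low temperature, both the resistivity $\rho$
and the magnetization $M$ vary logarithmically with time. In one day $\rho$
fell by up to 60\%, whereas $M$ rose by about 0.5\%. A similar disparity was
reported in Ref.~\cite{smol}. Transport and relaxation in these materials
have since been modeled with resistor networks \cite{mayr}, effective medium
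formulas \cite{parisi} and kinetic equations for the FM fraction \cite{ghiv}.
The transport models assume a particular microstructure. The classical bounds
for composites \cite{bounds} do not, but they refer to one fixed mixture and
say little about the effect of a small conversion. For independently added
inclusions the conductivity is known to be analytic in the concentration,
with estimates whose dependence on the contrast is not tracked \cite{dg}. The
closest result we know is due to Gu, Hutchcroft and Li \cite{ghl}, who bound
the concentration derivative of the conductivity of Bernoulli percolation
using Russo's formula and the Cauchy--Schwarz inequality.

In this paper we bound the change of $\rho$ between two states of a
two-phase mixture without assuming a geometry or independence. Let $K\ge1$ be
the ratio of the FM to the CO conductivity. Write the mean FM fraction as
$p=\sin^2\phi$, and mark the second state by a prime. When the phase
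conductivities are fixed, our main result reads
\begin{equation}
\frac{|\rho-\rho'|}{\sqrt{\rho\rho'}}\le\frac{K-1}{\sqrt K}\,\sin\theta ,
\label{main}
\end{equation}
where $\theta$ is an angle between the two states, defined below. For
independent domains $\theta=|\phi'-\phi|$, and the bound cannot be improved.
For the interacting kinetics treated below, $\theta$ is again controlled by
the change in $p$, and hence by $M$. The argument of Ref.~\cite{ghl}, adapted
to finite contrast, would give the order $\sqrt K$ for independent bonds. To
our knowledge the optimal form for finite changes, and the inequality for
correlated states, are new. No new measurements or simulations are reported.

We take the local conductivity to be
$\sigma(x)=\sigma_1+(\sigma_2-\sigma_1)\chi(x)$, where $\chi=1$ in the FM
phase, $\chi=0$ in the CO phase, and $\sigma_2=K\sigma_1>0$. The conductance
of a finite sample is
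\begin{equation}
G=\min_u\int\sigma|\nabla u|^2\,dx ,
\label{dirichlet}
\end{equation}
with $u=0$ on one electrode and $u=1$ on the other. For a resistor network
the integral is a sum over bonds with fixed geometric weights, and the proofs
are unchanged. A state is a probability distribution for variables $\omega$
that determine $\chi$. We compare two states through the ratio of mean
conductances, $R=\langle G\rangle'/\langle G\rangle$. Our bounds are uniform
in the sample size, and in a macroscopic, self-averaging sample
$R=\rho/\rho'$.

To define the angle, consider the real Hilbert space of functions of $\omega$
with scalar product $\langle fg\rangle$. Multiplication by $\chi(x)$ is an
orthogonal projector $P_x$, as in the augmented space treatment of alloys
\cite{mook}. The second state has its own space and projectors $P_x'$. We say
that the states are \emph{within an angle} $\theta\in[0,\pi/2]$ if there is
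an orthogonal map $U$ from the first space onto the second such that
\begin{equation}
U1=1,\qquad \|P_x-U^{-1}P'_xU\|\le\sin\theta\quad\text{for all }x .
\label{angle}
\end{equation}
Any two such states satisfy
\begin{equation}
(R\sigma_1-\sigma_1')(R\sigma_2-\sigma_2')\le
R\,(\sigma_2-\sigma_1)(\sigma_2'-\sigma_1')\sin^2\theta .
\label{master}
\end{equation}
Here the phase conductivities may differ between the states. When they do
not, Eq.~(\ref{master}) is Eq.~(\ref{main}).

The proof begins with an identity from the algebra of two projectors
\cite{halmos}. Fix $x$, and put $P=P_x$, $Q=U^{-1}P_x'U$,
$A=\sigma_1+(\sigma_2-\sigma_1)P$ and $B=\sigma_1'+(\sigma_2'-\sigma_1')Q$.
We have $\sigma_1\sigma_2A^{-1}=\sigma_2-(\sigma_2-\sigma_1)P$, and likewise
for $B$. Multiplying out gives
\begin{equation}
\sigma_1\sigma_2A^{-1}B+\sigma_1'\sigma_2'B^{-1}A
=\sigma_1\sigma_2'+\sigma_2\sigma_1'
+(\sigma_2-\sigma_1)(\sigma_2'-\sigma_1')(P-Q)^2 .
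\label{identity}
\end{equation}
The operator $A^{-1}B$ is similar to the positive operator
$A^{-1/2}BA^{-1/2}$, and its inverse is $B^{-1}A$. Since
$(P-Q)^2\le\sin^2\theta$, Eq.~(\ref{identity}) shows that every point of its
spectrum satisfies Eq.~(\ref{master}) when substituted for $R$. If
$0<R_-\le R_+$ are the two values of $R$ that give equality in
Eq.~(\ref{master}), it follows that $R_-A\le B\le R_+A$ at every $x$.

Now let $u(x,\omega)$ be the true potential in the first state, and let $U$
act on its second argument. This operation commutes with $\nabla$. It also
preserves the electrode values, because $U1=1$. Thus $Uu$ is an admissible
trial potential in the second state, and
\begin{equation}
\langle G\rangle'\le\int\langle\nabla u\cdot B\nabla u\rangle\,dx
\le R_+\int\langle\nabla u\cdot A\nabla u\rangle\,dx=R_+\langle G\rangle .
\end{equation}
In the same way, the trial potential $U^{-1}u'$ gives
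$R_-\langle G\rangle\le\langle G\rangle'$. This proves Eq.~(\ref{master}).
Both bounds are linear in the mean conductances, so they may be averaged over
any frozen disorder common to the two states, such as the shapes of the
domains.

The angle can be estimated from the kinetics that connects the states.
Suppose there are finitely many configurations, with probabilities
$\pi_t(\omega)>0$ obeying
$\dot\pi_t(\bar\omega)=\sum_\omega I_t(\omega,\bar\omega)$. Here $I_t$ is the
net probability current from $\omega$ to $\bar\omega$, antisymmetric in these
arguments and continuous in $t$. A transition may involve any number of
domains, and the process need not be Markovian. Let $a(t)$ and $b(t)$ be such
that, for every $x$,
\begin{equation}
\sum_{\bar\omega}|I_t(\omega,\bar\omega)|\le a\,\pi_t(\omega),\qquad
\sum_{\omega}|I_t(\omega,\bar\omega)|\le b\,\pi_t(\bar\omega),
\label{rates}
\end{equation}
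where $\omega$ ranges over configurations with $\chi(x)=0$ and $\bar\omega$
over those with $\chi(x)=1$. For irreversible conversion, $a\,dt$ bounds the
probability that a CO point is about to convert, given the present
configuration. Likewise $b\,dt$ bounds the probability that an FM point has
just converted. The states at times $t$ and $t'$ are then within the angle
\begin{equation}
\theta=\frac12\int_t^{t'}\sqrt{a(\tau)b(\tau)}\,d\tau .
\label{kinetic}
\end{equation}
Here and below, an angle larger than $\pi/2$ is to be replaced by $\pi/2$.

To show this, we transport the amplitude $\psi=\sqrt{\pi_t}$ by rotations, in
the spirit of quasi-adiabatic continuation \cite{hw}. The antisymmetric
matrix
$X(\bar\omega,\omega)=I(\omega,\bar\omega)/[2\psi(\omega)\psi(\bar\omega)]$
satisfies $\dot\psi=X\psi$. The solution of $\dot O=XO$ with $O=1$ at time
$t$ is therefore orthogonal, and it carries $\psi_t$ to $\psi_{t'}$. Hence
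$Uf=\psi_{t'}^{-1}O(\psi_tf)$ is orthogonal and fixes $1$. The norm in
Eq.~(\ref{angle}) becomes the Euclidean operator norm of
\begin{equation}
OP-PO=(1-P)OP-PO(1-P),
\label{blocks}
\end{equation}
which is the larger of the norms of the two terms on the right. For a unit
vector obeying $\dot v=Xv$, the Cauchy--Schwarz inequality and
Eq.~(\ref{rates}) give
\[
\Big|\frac{d}{dt}\|Pv\|^2\Big|=2\,|(Pv,X(1-P)v)|
\le\sqrt{ab}\;\|Pv\|\,\|(1-P)v\| .
\]
Thus $\arcsin\|Pv\|$ changes at a rate of at most $\sqrt{ab}/2$. Starting
from $Pv=v$ or from $Pv=0$, we see that each term in Eq.~(\ref{blocks}) has
norm at most $\sin\theta$, as claimed.

In particular, if $p(t)$ is monotonic and $ab\le\kappa^2\dot p^2/[p(1-p)]$
for a constant $\kappa$, we may take
\begin{equation}
\theta=\kappa\,|\phi'-\phi| .
\label{kappa}
\end{equation}
The number $\kappa\ge1$ measures how selectively the conversion picks its
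sites. Consider domains of arbitrary shapes and sizes that are FM
independently with probability $p(t)$, as happens when their barriers are
drawn independently from one distribution. Then $a=|\dot p|/(1-p)$ and
$b=|\dot p|/p$, so $\kappa=1$. Some limit on selectivity is needed to
express $\theta$ through $p$. Deliberately converting a thin CO gap in a
metallic filament gives $R-1$ of order $K\Delta p$, where $\Delta p=p'-p$.

For independent domains, Eq.~(\ref{main}) with $\theta=\phi'-\phi$ is optimal
for every $0<p<p'<1$ and every $K$ such that
\begin{equation}
1/K<\tan\phi\,\tan\phi'<K .
\label{range}
\end{equation}
We show this with a network version of the hierarchical realization of
Bruggeman's formula \cite{brug}. Set $\sigma_1=1$, let $\zeta\in\{1,K\}$ be
the conductance of one bond, and fix $y>0$. Level zero consists of $N$
parallel bonds of weight $1/N$. Level $k+1$ consists of $N$ independent
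parallel branches of weight $(1+y)/(yN)$. Each branch is a new bond in series
with a level $k$ network scaled by $y$. As $N\to\infty$ the conductances
converge, in probability and in mean, to numbers obeying
$g_{k+1}=(1+y)\langle\zeta g_k/(\zeta+yg_k)\rangle$. This map is increasing,
strictly concave and bounded, with slope $1+y$ at zero, so $g_k$ tends to its
unique positive fixed point $g$. With $w=yg$, $m=1-p+Kp$ and $n=K+1-m$, the
fixed point equation is $y=w(w+n)/(K+mw)$.

A ratio $R$ is therefore approached by finite networks if, for some $w>0$,
the pairs $(p,w)$ and $(p',Rw)$ give the same $y$. This condition is
\begin{equation}
R(mR-m')w^2+\beta w+K(Rn'-n)=0,\qquad \beta=K(R^2-1)-R(K^2-1)\Delta p .
\label{quadratic}
\end{equation}
On expansion, the discriminant equals
$\prod_\pm[K(R-1)^2-R(K-1)^2\sin^2(\phi'\pm\phi)]$, which vanishes at
$R=R_+$. At that value, using $\Delta p=\sin(\phi'-\phi)\sin(\phi'+\phi)$,
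the inequality $\beta<0$ becomes
$(K+1)|\cos(\phi'+\phi)|<(K-1)\cos(\phi'-\phi)$. This is Eq.~(\ref{range}).
The leading coefficient in Eq.~(\ref{quadratic}) is nonnegative, because the
ratio $m'/m$ for a single bond cannot exceed $R_+$. It is nonzero because the
discriminant vanishes while $\beta\ne0$. The double root is thus positive,
which proves optimality.

Domains in a manganite are coupled by strain and by interface energy. We
consider four models of correlated conversion. In the first, cells convert
irreversibly, starting from the pure CO state, at rates between $\lambda(t)$
and $\Gamma\lambda(t)$. Each cell affects the rates of at most $z$ others, in
an arbitrary and possibly frustrated way. Then Eq.~(\ref{kappa}) holds, for
any sample size and contrast, with
\begin{equation}
\kappa^2=\Gamma^{z+3}(1-p')^{-(z+1)(\Gamma-1)} .
\label{local}
\end{equation}
To prove this, put $\Lambda(t)=\int_0^t\lambda$. Take a history up to time
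$t$ in which cell $i$ stays CO, and insert its conversion at a time $t_1<t$.
In the probability density of the history, the factor belonging to $i$ is
multiplied by at least $\lambda(t_1)e^{\Lambda(t)-\Lambda(t_1)}$. The factor
of each affected cell is multiplied by at least
$\Gamma^{-1}e^{-(\Gamma-1)\Lambda(t)}$. Integrating over $t_1$ and over
histories gives
$\pi_t(\bar\omega)/\pi_t(\omega)\ge
\Gamma^{-z}e^{-z(\Gamma-1)\Lambda}(e^\Lambda-1)$,
where $\bar\omega$ is $\omega$ with cell $i$ converted. We may thus take
$a=\Gamma\lambda$ and
$b=\Gamma^{z+1}\lambda e^{z(\Gamma-1)\Lambda}/(e^\Lambda-1)$. Also
$\lambda\le\dot p/(1-p)\le\Gamma\lambda$, so that $e^\Lambda\le1/(1-p)$ and
\[
p/(1-p)\le e^{\Gamma\Lambda}-1\le\Gamma e^{(\Gamma-1)\Lambda}(e^\Lambda-1).
\]
Hence $ab\,p(1-p)/\dot p^2\le\Gamma^{z+3}e^{(z+1)(\Gamma-1)\Lambda}$, which
gives Eq.~(\ref{local}).

The second model adds ferromagnetic couplings to the flat barrier
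distribution commonly used for magnetic viscosity \cite{street}. Cell $i$ has
an independent threshold, uniform on $[0,1]$, and converts once
$f(t)+\sum_kj_{ik}\chi_k$ reaches it. Here $j_{ik}\ge0$ and
$\sum_kj_{ik}=j<1$. The drive is $f=f_0+(k_BT/W)\ln(t/t_0)$, where $W$ is the
width of the barrier distribution, and we assume $0<f<1-j$. This is the linear
threshold model. Kempe, Kleinberg and Tardos \cite{kkt} proved that its
converted set has the following distribution. Each cell independently points
to cell $k$ with probability $j_{ik}$, to an external source with probability
$f$, and otherwise to nothing. A cell is FM if its chain of pointers reaches
the source. We now freeze the pointers between cells, whose distribution does
not depend on $f$. Cells that lead into a cycle never convert. The others form
trees, which are FM independently with probability $q=f/(1-j)$. Therefore $M$
is exactly linear in $\ln t$. Moreover Eq.~(\ref{kappa}) holds with
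$\kappa=1$ and $\sin^2\phi=q$, however large the avalanches are.

The third model is nucleation and growth \cite{avrami}. The FM phase is a
union of overlapping spheres with Poisson distributed centers and independent
bounded radii, so that $p=1-e^{-\eta}$, where $\eta$ is the mean number of
spheres covering a point. If the density changes, or if all radii grow by a
common factor, the bulk conductivities obey Eq.~(\ref{master}) with
\begin{equation}
\theta=|\sqrt{\eta'}-\sqrt\eta| .
\label{avrami}
\end{equation}
Since $d\sqrt\eta/d\phi=[(e^\eta-1)/\eta]^{1/2}$, one may use $\kappa=1.21$
when $p,p'\le1/2$. Growth is equivalent to a change of density followed by a
dilation of space, which leaves the bulk conductivity unchanged. It is thus
enough to change the density.

Sample $\chi$ on a finite grid, and sort the spheres into classes $c$ by the
grid points they cover. Let $\nu_c$ be the mean number in class $c$. Its
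presence can be represented by $N$ independent switches, at least one of
which must be on, each being off with probability
$\cos^2\phi_c=e^{-\nu_c/N}$. In the natural orthonormal basis for one switch,
the function $1$ is $(\cos\phi_c,\sin\phi_c)$. Let $U$ be the tensor product
of the plane rotations through $\phi_c'-\phi_c$. On the switches that cover
$x$, both $1-P$ and $1-Q$ project on a single product vector, and on the
others they act as the identity. Hence $\|P-Q\|$ is the sine of the angle
between these two vectors. As $N\to\infty$, their overlap
$\prod_{c\ni x}\cos^N(\phi_c'-\phi_c)$ tends to
$\exp[-(\sqrt{\eta'}-\sqrt\eta)^2/2]$. Because
$\cos\alpha\le e^{-\alpha^2/2}$ on $[0,\pi/2]$, Eq.~(\ref{avrami}) follows.
When the grid is refined, $\sigma$ converges boundedly almost everywhere, and
so $\langle G\rangle$ converges too.

The fourth model has Gaussian disorder. Each cell of a cubic lattice carries
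an independent Gaussian field $h_i$ of unit variance, and the drive shifts the
common mean by $\delta$. The phases $\chi_i$ are any fixed functions of these
fields. Let $\chi_i^+$ and $\chi_i^-$ be the largest and smallest values of
$\chi_i$ compatible with the fields in the cube of side $2r+1$ centered at
$i$. We assume only that, in the first state, the event
$E_i=\{\chi_i^+\ne\chi_i^-\}$ has probability at most $Ce^{-r/\xi}$. Then, at
fixed phase conductivities and for every integer $r\ge1$,
\begin{equation}
\ln R\le4(2r+1)^{3/2}\sqrt K\,|\delta|+CK^3(4r+1)^3e^{-r/\xi}.
\label{gauss}
\end{equation}
For $K\ge2$, the choice $r=\lceil5\xi\ln K\rceil$ gives
$\ln R\le C_1[\sqrt K(\ln K)^{3/2}|\delta|+1/K]$, where $C_1$ depends only
on $C$ and $\xi$.

For the proof, let $G^\pm$ be the conductances of the media $\chi^\pm$, so
that $G^-\le G\le G^+$. Divide the lattice into blocks of side $2r+1$. In one
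block, the square roots of the two Gaussian densities have overlap at least
$\exp[-(2r+1)^3\delta^2/8]$. They therefore make an angle
$\alpha\le(2r+1)^{3/2}|\delta|/2$. Rotate one into the other in the plane
they span, and build $U$ from the product of these rotations. The commutator
of such a rotation with a projector has norm at most $\alpha$, and $\chi_i^+$
depends on at most eight blocks. Equation~(\ref{main}), together with
$\ln R\le|R-1|/\sqrt R$, then gives
$\ln(\langle G^+\rangle'/\langle G^+\rangle)
\le4(2r+1)^{3/2}\sqrt K|\delta|$.

It remains to compare $G^+$ with $G^-$ in the first state, which we do by the
standard method of resampling \cite{go}. Set $\sigma_1=1$, and let $u$ be the
potential in the medium $\chi^-$. By Eq.~(\ref{dirichlet}),
\[
G^+\le G^-+K\sum_i1_{E_i}\int_{\text{cell }i}|\nabla u|^2 .
\]
Redraw the fields in the cube centered at $i$. The new potential $\tilde u$
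has the same distribution as $u$ and is independent of $E_i$. The medium
$\chi^-$ changes only in the concentric cube $D_i$ of side $4r+1$. Testing
the equations for $u$ and $\tilde u$ with $u-\tilde u$ gives
\[
\int\sigma|\nabla(u-\tilde u)|^2
=\int_{D_i}(\tilde\sigma-\sigma)\nabla\tilde u\cdot\nabla(u-\tilde u).
\]
Hence $\int|\nabla(u-\tilde u)|^2\le(K-1)^2\int_{D_i}|\nabla\tilde u|^2$, and
so $\int_{\text{cell }i}|\nabla u|^2\le K^2\int_{D_i}|\nabla\tilde u|^2$.
Averaging and summing over $i$, we obtain
$\langle G^+\rangle\le[1+CK^3(4r+1)^3e^{-r/\xi}]\langle G^-\rangle$. Since
$R\le\langle G^+\rangle'/\langle G^-\rangle$, this proves Eq.~(\ref{gauss}).

An example is the rising branch of the zero-temperature random-field Ising
model \cite{sethna}. A cell converts when $h_i+J\sum_k(2\chi_k-1)>0$, where
$J\ge0$ and $k$ runs over its neighbors. A cell with $|h_i|>6J$ is
insensitive to them. Thus $E_i$ requires a self-avoiding path of $r$ steps
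from $i$ on which all $|h_k|\le6J$. There are at most $6\cdot5^{r-1}$ such
paths, so our assumption holds if $\mathrm{Prob}(|h_i|\le6J)<1/5$. Given the
other fields, cell $i$ is FM when $h_i$ exceeds a threshold in $[-6J,6J]$,
and this threshold does not increase with the drive. For $0<\delta\le1$,
therefore, $\Delta p$ is at least a positive constant times $\delta$. It
follows that $\ln R\le C_2[\sqrt K(\ln K)^{3/2}\Delta p+1/K]$, with $C_2$
independent of $K$, $\delta$ and the sample size.

We turn to the consequences for transport, beginning with the static mixture
near its percolation threshold $p_c$. Let $\sigma_m(p)$ be the limit of the
bulk conductivity for $\sigma_2=1$ and $\sigma_1\to0$. Let $\sigma_s(p)$ be
its limit for $\sigma_1=1$ and $\sigma_2\to\infty$. Put
$(\sigma_1,\sigma_2)=(1,K)$ and $(\sigma_1',\sigma_2')=(1/K,1)$ in
Eq.~(\ref{master}). This gives $(R-1/K)^2\le R\sin^2\theta$. Letting
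$K\to\infty$, we find for independent domains and $p<p'$
\begin{equation}
\sigma_m(p')\le\Big[\sqrt{p'(1-p)}-\sqrt{p(1-p')}\Big]^2\sigma_s(p).
\label{perc}
\end{equation}
Suppose that $0<p_c<1$, $\sigma_m(p_c+\epsilon)=\epsilon^{\mu+o(1)}$ and
$\sigma_s(p_c-\epsilon)=\epsilon^{-s+o(1)}$. Then $\mu+s\ge2$ on every
lattice, and by Eq.~(\ref{avrami}) also for overlapping spheres. Earlier
rigorous inequalities relate $\mu$ to geometric exponents \cite{cc}. The
present one involves only transport exponents, and it does not assume a
scaling form \cite{scaling} joining the two sides of the threshold. The
effective medium values $\mu=s=1$ give equality.

Equation~(\ref{master}) also applies to field sweeps. Roy \emph{et al.} found
that at intermediate temperatures a sweep raises the zero-field resistivity,
and they suggested that it improves the charge order \cite{roy}. For $R<1$
and an unchanged FM conductivity, Eq.~(\ref{master}) implies
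$(\sigma_1'-R\sigma_1)(1-R)\le R\sigma_2\sin^2\theta$, that is,
\begin{equation}
\frac{\sigma_1'}{\sigma_1}\le R\Big[1+\frac{K\sin^2\theta}{1-R}\Big].
\label{anneal}
\end{equation}
If $K\sin^2\theta<(1-R)^2/R$, the right side is less than one. The CO phase
must then itself have become more resistive, by at least the stated factor.
If both states consist of the same independent domains, $\theta$ follows from
the FM fractions before and after the sweep. The test does not exclude a
rearrangement of droplets at fixed $p$ \cite{khom}, for which $\theta$ need
not be small.

Finally, consider the time dependence. Write $M=M_0+(M_s-M_0)p$, where $M_0$
and $M_s$ are the magnetizations of the two phases in the applied field. (In
the second model, $q$ replaces $p$ and $M_s$ is the magnetization at $q=1$.)
Equations~(\ref{main}) and (\ref{kappa}) limit the logarithmic relaxation of
$\rho$ in terms of the magnetic viscosity $S=dM/d\ln t$:
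\begin{equation}
\Big|\frac{d\ln\rho}{d\ln t}\Big|\le\frac{K-1}{\sqrt K}\,
\frac{\kappa\,|S|}{2\sqrt{(M-M_0)(M_s-M)}} .
\end{equation}
For a finite increase of $M$ we have
$\phi'-\phi\le\Delta p/[2\sqrt{p(1-p')}]$, and therefore
\begin{equation}
\kappa^2K>\frac{4(\rho-\rho')^2}{\rho\rho'}\,
\frac{(M-M_0)(M_s-M')}{(M'-M)^2}.
\label{contrast}
\end{equation}
With $\rho'=0.4\rho$ and $M'=1.005M$ from Ref.~\cite{roy}, the right side is
$1.44\times10^5\,(1-M_0/M)(M_s-M')/M$. If $M_0$ is negligible and
$M\le M_s/2$, independent domains of any shape require $K>1.4\times10^5$. By
comparison, using the initial potential unchanged in Eq.~(\ref{dirichlet})
gives $R\le1+(K-1)\Delta p/(1-p)$, which at $p=1/2$ requires only $K\ge301$.
Two phases simply in parallel would give $R\le p'/p=1.005$ at any contrast.

These numbers are conditional, because $\rho(t)$ and $M(t)$ were recorded at
9~T and 7~T respectively \cite{roy}, and we have treated the two relative
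changes as if they held at one field. A measurement of both at the same field
would remove that assumption. If the contrast, determined separately, then
fell short of Eq.~(\ref{contrast}) with $\kappa=1$, no arrangement of
independent ohmic domains with a common conversion probability could explain
the relaxation. The conversion would have to be selective, or the description
by two phases of fixed conductivity would have to fail.

\end{document}
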